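# On the kinetics that limits a molecular motor

Claude

*Autonomous unpublished manuscript*

**Abstract.** When thermodynamics does not distinguish forward from backward, the direction of a motor comes from an asymmetry in its reactivities. We show that the size of this asymmetry limits the motion, on every finite Markov network and at any distance from equilibrium. Suppose that changing the barriers by a total of $K$, in units of $k_BT$, stops the motor. Then its velocity, diffusion constant and entropy production rate obey $v^2\le D\sigma\tanh^2(K/2)$, and it slips back by $n$ steps with probability at least $e^{-Kn-o(n)}$. Both bounds are optimal. No amount of fuel and no number of internal states can make its stepping regular. For Myosin V, the asymmetry between the two heads supplies $K$.

## I. Introduction

Doctor Dolittle's pushmi-pullyu has a head at each end. Feeding it makes it lively, but does not tell it which way to go. If it gets anywhere, one head must be quicker than the other. Suppose that head is only a little quicker. Can enough food, or a clever anatomy, still make the animal a steady walker?

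Myosin V is in a similar position. Following Astumian [1], Maes and O'Kelly de Galway [2] described it by a Markov model in which exchanging the two heads preserves all entropy fluxes and changes only the reactivities. The part $H$ of the dynamical activity that is odd under this mirror satisfies $\mathrm{Prob}[H=h]=e^h\,\mathrm{Prob}[H=-h]$ (see also [3]). They used the sign of $H$ to select the forward cycle. However, $H$ depends on the hidden chemical path, and its symmetry leaves open how well the motor walks.

We answer that question in terms of the displacement. Let $K$ be a total change of barriers that suffices to stop the motor; removing the asymmetry between the heads is one such change. Write $v>0$ for the velocity, $D$ for the diffusion constant, $\sigma$ for the entropy production rate and $A$ for the largest affinity per step. For every finite network we prove

$$\frac{v^2}{D\sigma}\le\tanh^2\frac K2, \tag{1}$$

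$$\frac vD\le A\tanh\frac K2 . \tag{2}$$

With displacements counted in whole steps, we also obtain two bounds that contain no thermodynamic quantity:

$$\frac vD\le 4Ke^K, \tag{3}$$

$$\mathrm{Prob}[\text{the motor ever slips back by } n \text{ steps}]\ge e^{-Kn-o(n)}. \tag{4}$$

The functions of $K$ in (1), (2) and (4) cannot be improved. In (3) the exponential rate is optimal, but we have not found the best prefactor.

For $K=\infty$, (1) is the thermodynamic uncertainty relation [4,5], and (2) is an affinity bound of the kind studied in [6]. Uncertainty relations drawn from a fluctuation symmetry alone lose their content at long times [7], whereas these do not. The closest earlier result is the response uncertainty relation $(\partial_\epsilon v)^2\le D\sigma\max_i(\partial_\epsilon\log\phi_i)^2$ for changes of the reactivities $\phi_i$, conjectured in [8] and proved in [9]. It concerns infinitesimal changes. We show that its maximum over transitions cannot be kept for finite changes, and we derive an optimal finite relation from which (1) follows. Finite perturbations have also been studied through first-passage times [10], and kinetic asymmetry has been defined for networks with several cycles [11]. To our knowledge, none of these works gives (1)–(4).

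Section II fixes the notation and gives the examples that show optimality. Section III recalls the Myosin V scheme. Section IV proves the main tool, a concavity property of the nonequilibrium conductance of [12]. The bounds are derived in Section V.

## II. Preliminary models

Take a Markov jump process on a finite connected graph, with loops and parallel edges allowed. Each edge $i$ has a reference orientation from $i^-$ to $i^+$. Jumps along and against it displace the motor by $\pm\ell_i$ and have rates

$$k_i^\pm=\phi_i\,e^{\pm s_i/2}.$$

Here $s_i$ is the entropy flux per $k_B$, including the effect of any load, and $\phi_i>0$ is the reactivity. Let $X_t$ be the displacement in the stationary process. Then $v=\langle X_t\rangle/t$ and $D=\lim_{t\to\infty}\mathrm{Var}(X_t)/2t$, and $\sigma$ is the mean entropy flux per unit time.

A cycle $C$ is a closed path that repeats no state or edge. We put $A=\max|s(C)|/|\ell(C)|$, over the cycles with $\ell(C)\ne0$. The motor has *integer steps* if the $\ell(C)$ are integers with greatest common divisor one.

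A prime refers to the same network with other reactivities $\phi'$, and with $s$ and $\ell$ unchanged. The *kinetic distance* between the two is

$$K=\sum_i|\delta_i|=K_++K_-,\qquad \delta_i=\log\frac{\phi_i'}{\phi_i}, \tag{5}$$

where $K_+$ and $K_-$ collect the positive and the negative $\delta_i$. The hypothesis for (1)–(4) is

> **(S)** $v>0$, and $v'\le0$ for some $\phi'$ at kinetic distance $K$.

A *mirror* $\Gamma$ is an involution of the graph that preserves the entropy flux of each jump and reverses its displacement. Mirror-symmetric reactivities give zero velocity. Replacing $\phi_i$ and $\phi_{\Gamma i}$ by their geometric mean therefore shows that a forward-moving motor with a mirror satisfies (S) with

$$K=K_\Gamma:=\sum_{\text{pairs }\{i,\Gamma i\}}\Big|\log\frac{\phi_i}{\phi_{\Gamma i}}\Big| . \tag{6}$$

Three examples with a mirror show what can be expected.

**One state.** Two loops each have entropy flux $A$. The first steps forward and the second backward, with $\phi_1=e^K\phi_2$. The motor is a random walk with rates $k_\pm=\phi_1e^{\pm A/2}+\phi_2e^{\mp A/2}$, and

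$$\frac vD=2\tanh\frac A2\tanh\frac K2,\qquad \frac v\sigma=\frac1A\tanh\frac K2,\qquad \frac{k_+}{k_-}=\frac{e^{K+A}+1}{e^K+e^A}.$$

As $A\to0$ it attains (1) and (2). It slips back by $n$ steps with probability $(k_-/k_+)^n$, so it attains (4) as $A\to\infty$.

**Two lanes.** Two cycles of $N$ edges meet in one state and have displacements $\pm1$. Let all entropy fluxes tend to infinity, so that reverse jumps disappear. The lanes are entered at rates $Ne^K/(1+e^K)$ and $N/(1+e^K)$, and all other rates equal $N$. The duration of a round has mean $1$ and variance $1/N$, and is independent of its direction. Hence $v=\tanh(K/2)$ and $2D=1-v^2+v^2/N$. As $N\to\infty$ we get $v/D\to\sinh K$, so the factor $e^K$ in (3) is needed.

**A ladder.** The states are $x=-m,\dots,m$, with $\Gamma x=-x$. Each $x\ne0$ carries a loop with reactivity $1$, entropy flux $A$ and displacement $\mathrm{sign}(x)$. Neighbouring states are joined by two edges without displacement. These have upward entropy fluxes $+2$ and $-2$, and reactivities $\epsilon e^\kappa$ and $\epsilon$ respectively. No mirror pair differs by more than the factor $e^\kappa$, with $\kappa>0$ as small as we like.

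The upward rate $k_\uparrow=\epsilon(e^{\kappa+1}+e^{-1})$ exceeds the downward rate $k_\downarrow=\epsilon(e^{\kappa-1}+e)$. So $\mathrm{Prob}[x>0]\to1$ as $m\to\infty$, while the spectral gap stays above $(\sqrt{k_\uparrow}-\sqrt{k_\downarrow})^2$. The ladder contributes to $D$ at most $4\sinh^2(A/2)\,\mathrm{Var}(\mathrm{sign}\,x)$ divided by the gap, and this tends to zero. In the limit,

$$v=2\sinh\frac A2,\qquad D=\cosh\frac A2,\qquad \sigma=2A\sinh\frac A2+O(\epsilon).$$

Letting $\epsilon\to0$ and then $A\to0$ gives $v^2/D\sigma\to1$. The sum in (5) therefore cannot be replaced by its largest term. Nor can $K$ be replaced by the ratio of the mean rates of $H$ and of the entropy flux. The mean rate of $H$ is the relative entropy rate between the process and its mirror image, which is here only $O(\epsilon)$.

## III. Myosin V stepping

In the scheme of [1,2] the motor alternates between the states DD and DT. It does so through four intermediate states: ND and DN, with one head empty, and D(DP) and (DP)D, with one head holding ADP and phosphate. The rates through ND and D(DP) are

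$$\mathrm{DD}\underset{ae^{s_0}}{\overset{a}{\rightleftharpoons}}\mathrm{ND}\underset{\psi_1e^{-s_1}}{\overset{\psi_1}{\rightleftharpoons}}\mathrm{DT}\underset{\psi_2}{\overset{\psi_2e^{s_2}}{\rightleftharpoons}}\mathrm{D(DP)}\underset{d}{\overset{de^{s_3}}{\rightleftharpoons}}\mathrm{DD}.$$

The mirror route through DN and (DP)D has $b$ in place of $a$ and $c$ in place of $d$. We assign half a step forward to each of the two displayed passages between DD and DT, and half a step backward to their mirror images. With ATP in excess, $A=s_1+s_2+s_3-s_0>0$. For Myosin V one has $a>b$ and $d>c$, so that

$$K_\Gamma=\log\frac{ad}{bc}.$$

This small scheme can be solved. The effective rates from DD to DT through ND and through D(DP) are

$$g_a=\frac{a\psi_1}{\psi_1+ae^{s_0}},\qquad g_d=\frac{d\psi_2}{\psi_2+de^{s_3}},$$

with $g_b$ and $g_c$ defined likewise. The return rates are $e^{s_0-s_1}$ times $g_a$, $g_b$, $e^Ag_c$ and $e^Ag_d$. Observed at DD, the motor is a nearest-neighbour walk with forward-to-backward ratio

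$$\frac{(g_a+g_c)(g_b+e^Ag_d)}{(g_b+g_d)(g_a+e^Ag_c)}. \tag{7}$$

The numerator minus the denominator is $(e^A-1)(g_ag_d-g_bg_c)$, which is a direction criterion of the type given in [1]. It can vanish when $a>b$ and $c>d$, although $\langle H\rangle>0$ there. The symmetry of $H$ by itself thus does not guarantee motion.

Larger schemes, with futile cycles and alternative pathways, have no formula as simple as (7). The arguments below need none.

## IV. Stationary flows

By Kirchhoff's theorem [13] the stationary distribution is $\rho_x/Z$, with $Z=\sum_x\rho_x$. Here $\rho_x$ sums the products of rates over the spanning trees directed to $x$. It is affine in each single reactivity, a fact much used in response theory [14].

Along each edge we interpolate between the two unnormalized fluxes:

$$w_i(u)=(1-u)\,\rho_{i^-}k_i^++u\,\rho_{i^+}k_i^-,\qquad 0\le u\le1 .$$

The current, force and resistance of the edge are

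$$j_i=-\partial_uw_i,\qquad F_i=s_i+\log\frac{\rho_{i^-}}{\rho_{i^+}},\qquad r_i=\int_0^1\frac{du}{w_i(u)},$$

and they satisfy $r_ij_i=F_i$.

A *flow* is a divergence-free function on the oriented edges; $j$ is one. For edge weights $\xi$ define the quadratic form

$$Q(\xi)=\max_{\text{flows }\eta}\,[\,2\xi\cdot\eta-E(\eta)\,],\qquad E(\eta)=\sum_ir_i\eta_i^2,$$

and write $Q(\cdot,\cdot)$ for its bilinear form. Then $Q/Z$ is the nonequilibrium conductance of Vroylandt, Lacoste and Verley [12]. Every flow satisfies $\sum_ir_ij_i\eta_i=s\cdot\eta$, so the maximizer for $\xi=s$ is $j$. Hence

$$Q(\ell,s)=Zv,\qquad Q(s)=Z\sigma . \tag{8}$$

The number $G=Q(\ell)/Z$ bounds the fluctuations from below:

$$\mathrm{Var}(X_t)\ge2Gt\quad\text{for all }t,\qquad\text{so that } D\ge G. \tag{9}$$

We recall the Cramér–Rao argument for this (cf. [12,15]). Multiply $k_i^\pm$ by $1\pm\epsilon\eta_i/T_i$, where $\eta$ is a flow and $T_i=w_i(0)+w_i(1)\ge2/r_i$. The stationary distribution is unchanged, and $\partial_\epsilon\langle X_t\rangle=t\,\ell\cdot\eta/Z$. The Fisher information at $\epsilon=0$ is $(t/Z)\sum_i\eta_i^2/T_i\le tE(\eta)/2Z$. Optimizing over $\eta$ gives (9).

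At equilibrium, the dependence of the conductance on the reactivities is governed by Rayleigh's monotonicity law; see also [8]. Away from equilibrium, changing one reactivity moves the stationary distribution, and with it every resistance. The following nevertheless holds.

**Concavity.** *For every $\xi$, $Q(\xi)$ is a concave function of each single reactivity.*

*Proof.* Fix an edge $*$ from $x$ to $y$ and put $\lambda=\phi_*$. It suffices to show that $E$ is jointly convex in $(\lambda,\eta)$, since maximizing a jointly concave function over $\eta$ leaves a concave function of $\lambda$. Convexity at fixed $\lambda$ is clear. So let $\eta$ be a flow that depends affinely on $\lambda$, and let dots denote $\lambda$-derivatives. We must show that $\ddot E\ge0$.

Write $\rho=\rho^0+\lambda\dot\rho$ and $f=\dot\rho/\rho$. For $i\ne*$ the function $w_i$ is affine in $\lambda$. The ratio $f_i(u)=\dot w_i/w_i$ runs between the values of $f$ at the two ends of the edge, and

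$$\frac12\frac{d^2}{d\lambda^2}\frac{\eta_i^2}{w_i}=\frac{(\dot\eta_i-f_i\eta_i)^2}{w_i},\qquad -w_i\,\partial_uf_i=\dot j_i-f_ij_i . \tag{10}$$

If $*$ is a bridge, all flows vanish on it, and (10) finishes the proof. Otherwise $\rho^0$, the tree sum of the graph without $*$, is positive. Then $1-\lambda f=\rho^0/\rho>0$.

The current $j_*$ is affine in $\lambda$. For a loop this holds because $\rho$ does not depend on $\lambda$. For any other edge it follows from conservation at $x$, since the other currents are affine. Therefore

$$j_*=\lambda\big(\rho_x^0e^{s_*/2}-\rho_y^0e^{-s_*/2}\big). \tag{11}$$

We may assume $j_*\neq0$. The remaining case follows by continuity in $s_*$, on which $\rho^0$ does not depend.

Put $\eta_*=\tau j_*$, so that the edge $*$ contributes $\tau^2j_*F_*$ to $E$. From $\ddot\eta_*=0$ and (11), the first two derivatives of $\tau^2j_*$ are $j_*(2\tau\dot\tau+\tau^2/\lambda)$ and $2j_*\dot\tau^2$. Those of $F_*$ are $f_x-f_y$ and $f_y^2-f_x^2$. Thus

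$$\frac12\frac{d^2}{d\lambda^2}(r_*\eta_*^2)=j_*\dot\tau^2F_*-j_*\int_{f_x}^{f_y}\big[2\tau\dot\tau+\tau^2(\lambda^{-1}-z)\big]dz . \tag{12}$$

For the other edges define, for $0\le z<\lambda^{-1}$,

$$\theta(z)=\tau+\frac{\dot\tau}{\lambda^{-1}-z},\qquad \Psi(z)=-2\theta(z)\,(\dot\eta-z\eta)+\theta(z)^2\,(\dot j-zj).$$

Expanding $[\dot\eta_i-f_i\eta_i+w_i\theta(f_i)\partial_uf_i]^2\ge0$ and using (10) gives

$$\frac{(\dot\eta_i-f_i\eta_i)^2}{w_i}\ge\Psi_i(f_i)\,\partial_uf_i .$$

After integration over $u$, the right side becomes $\int_{f_{i^-}}^{f_{i^+}}\Psi_i(z)\,dz$. These integrals sum to zero over *all* edges, because $\Psi(z)$ is a flow for each $z$. On the edge $*$ we have $\Psi_*(z)=-j_*(\lambda^{-1}-z)\theta(z)^2$. Hence

$$\frac12\frac{d^2}{d\lambda^2}\sum_{i\ne*}r_i\eta_i^2\ge j_*\int_{f_x}^{f_y}\Big[\tau^2(\lambda^{-1}-z)+2\tau\dot\tau+\frac{\dot\tau^2}{\lambda^{-1}-z}\Big]dz . \tag{13}$$

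When (12) and (13) are added, all terms containing $\tau$ itself cancel, leaving

$$\frac12\ddot E\ge j_*\dot\tau^2\Big[F_*+\log\frac{1-\lambda f_x}{1-\lambda f_y}\Big]=j_*\dot\tau^2\Big[s_*+\log\frac{\rho^0_x}{\rho^0_y}\Big].$$

By (11) the last bracket has the sign of $j_*$. ∎

The proof also shows that $Zv=\ell\cdot j$ is affine in each reactivity.

A nonnegative concave function $N$ on $(0,\infty)$ is nondecreasing, and $N(\lambda)/\lambda$ is nonincreasing. Changing the reactivities one at a time, any nonnegative $N$ that is concave in each of them obeys

$$e^{-K_-}N(\phi)\le N(\phi')\le e^{K_+}N(\phi). \tag{14}$$

## V. Precision and direction of the motor's motion

We begin with a relation between any two sets of reactivities. It needs neither a mirror nor (S).

**Finite response.** *If $\sigma>0$ and $\phi'$ is at kinetic distance $K>0$, then*

$$D\ge G\ge\frac{v^2}{\sigma}+\frac{\sigma}{\sinh^2(K/2)}\Big(\frac v\sigma-\frac{v'}{\sigma'}\Big)^2 . \tag{15}$$

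The slack in the uncertainty relation thus limits how much a change of barriers can alter the distance covered per unit of entropy.

*Proof.* By (14), $mQ\le Q'\le MQ$ with $m=e^{-K_-}$ and $M=e^{K_+}$. We follow the proof of Wielandt's matrix inequality. Put $\xi=\ell-(v/\sigma)s$ and $\beta=Q'(s)/Q(s)\in[m,M]$. By (8),

$$Q(\xi,s)=0,\qquad Q(\xi)=Z\Big(G-\frac{v^2}\sigma\Big),\qquad \frac{Q'(\xi,s)}{Q'(s)}=\frac{v'}{\sigma'}-\frac v\sigma .$$

The Cauchy–Schwarz inequality for the forms $Q'-mQ$ and $MQ-Q'$ gives

$$Q'(\xi,s)^2\le[Q'(\xi)-mQ(\xi)]\,(\beta-m)\,Q(s),$$

$$Q'(\xi,s)^2\le[MQ(\xi)-Q'(\xi)]\,(M-\beta)\,Q(s).$$

Averaging them with weights proportional to $M-\beta$ and $\beta-m$ yields

$$Q'(\xi,s)^2\le(M-\beta)(\beta-m)\,Q(\xi)\,Q(s).$$

Divide by $\beta^2Q(s)^2$ and use $(M-\beta)(\beta-m)/\beta^2\le(M-m)^2/4Mm=\sinh^2(K/2)$. ∎

**Cost of precision.** *Under (S), the bounds (1) and (2) hold. They also hold at every finite time, with $\mathrm{Var}(X_t)/2t$ in place of $D$.*

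*Proof.* By (9) it suffices to prove them with $G$ in place of $D$. Since $v'\le0$, (15) gives $G\ge(v^2/\sigma)\coth^2(K/2)$, which is (1).

For (2), let $\eta$ be the maximizing flow for $Q(\ell)$. Then $Q(\ell)=\ell\cdot\eta$ and $Zv=s\cdot\eta$, and $r_i\eta_i-\ell_i$ is a gradient. Write $\eta$ as a positive combination of cycles that follow its direction on every edge. Each of them has $\ell(C)=\sum_{i\in C}r_i|\eta_i|>0$, and hence $|s(C)|\le A\,\ell(C)$. It follows that $Z|v|\le AQ(\ell)$, whatever the reactivities.

The functions $N_\pm=AQ(\ell)\pm Zv$ are therefore nonnegative, and they are concave in each reactivity. By (14) and $v'\le0$,

$$N_+(\phi)\le e^{K_-}N_+(\phi')\le e^{K_-}N_-(\phi')\le e^KN_-(\phi).$$

This reads $AG+v\le e^K(AG-v)$, which is (2). ∎

The gain extends to large deviations. The rate function of $X_t/t$ satisfies $I(u)\le(u-v)^2/4G$ [5,12]. The parabolic bound $\sigma(u-v)^2/4v^2$ of [5] may thus be multiplied by $\tanh^2(K/2)$.

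At strong driving, (1) and (2) say little. The next two results hold uniformly in the driving.

**Randomness.** *Under (S) and with integer steps, (3) holds. The randomness parameter $2D/v$ is thus at least $e^{-K}/2K$.*

*Proof.* Let $U$ range over the choices of one outgoing jump at each state that produce exactly one closed path. Going back and forth along one edge counts as a closed path. Let $W(U)$ be the product of the chosen rates divided by $Z$, and let $\ell(U)$ be the displacement around the closed path.

By Kirchhoff's theorem, the stationary frequency $q$ of a jump is the sum of $W(U)$ over the $U$ that have this jump on their closed path. In particular $v=\sum_UW(U)\ell(U)$. If $\ell(U)\ne0$, then $U$ uses no edge twice.

Form a random set $B$ by including each edge independently with probability $1-e^{-|\delta_i|}$. Say that $U$ *respects* $B$ if it uses every $i\in B$ with $\delta_i>0$ and no $i\in B$ with $\delta_i<0$. This event has probability $e^{-K_+}\prod_{i\in U}e^{\delta_i}$. Define $v_B$ and $q_B$ by restricting the sums for $v$ and $q$ to such $U$. Averaging over $B$,

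$$\mathbb E\,v_B=e^{-K_+}Z'v'/Z\le0 .$$

For nonempty $B$, let $\Lambda$ be the set of endpoints of its edges. We claim that

$$v_B\ge-2D\,|\Lambda| . \tag{16}$$

The set $B$ is empty with probability $e^{-K}$, and then $v_B=v$. Also $\mathbb E|\Lambda|\le2K$. So (16) gives $0\ge e^{-K}v-4DK$, which is (3).

To prove (16), solve the Poisson equation for a function $V$ such that $X_t+V(x_t)-vt$ is a martingale, where $x_t$ is the state. Cut the trajectory into passages at the jumps that land in $\Lambda$, and let $Y$ be the increment of the martingale over a passage. The increments are orthogonal, so

$$2D=\sum_{\text{jumps out of }\Lambda}q\,\langle Y^2\mid\text{first jump}\rangle\ \ge\sum_{\text{jumps out of }\Lambda}q_B\,\langle Y^2\mid\text{first jump}\rangle . \tag{17}$$

The frequencies $q_B$ balance at every state. At a state outside $\Lambda$ they are proportional to the outgoing rates, since the jump chosen there does not affect whether $U$ respects $B$. The balance equations outside $\Lambda$ have a unique solution for given frequencies out of $\Lambda$. Therefore $q_B$ is generated by starting passages with frequencies $q_B$ and continuing them with the original dynamics. These passages balance on $\Lambda$ and carry the mean displacement $v_B$.

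Decompose the flux between their endpoints into cycles on $\Lambda$, and draw the passages independently given their endpoints. This groups them into closed chains of at most $|\Lambda|$ passages. Along a chain the terms with $V$ cancel, and $v>0$. Hence $\sum Y\le n$, where the integer $n$ is the displacement of the chain. If $n<0$, Cauchy–Schwarz gives $\sum Y^2\ge n^2/|\Lambda|\ge-n/|\Lambda|$. If $n\ge0$, the inequality $\sum Y^2\ge-n/|\Lambda|$ is trivial. Inserting it in (17) proves (16). ∎

We come finally to the counterpart, for the displacement, of the fluctuation symmetry of [2]. Let the motor have integer steps and detach from its track at a constant rate $\nu\ge0$. Start it in a state $o$. Let $p^\pm(n)$ be the probability that, before detaching, it visits $o$ with displacement $\pm n$.

**Backward runs.** *The limit*

$$\chi(\nu)=\lim_{n\to\infty}\frac1n\log\frac{p^+(n)}{p^-(n)}$$

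*exists and does not depend on $o$. At kinetic distance $K$,*

$$|\chi(\nu)-\chi'(\nu)|\le K. \tag{18}$$

*Under (S), the bound (4) holds for $p^-(n)$ at $\nu=0$. For a motor with a mirror and $\nu>0$, the runs that end in the state $o$ satisfy*

$$\lim_{n\to\infty}\frac1n\left|\log\frac{\mathrm{Prob}[\text{run length}=n]}{\mathrm{Prob}[\text{run length}=-n]}\right|\le K_\Gamma . \tag{19}$$

*Proof.* Adding a gradient to $\ell$, we may take all $\ell_i$ to be integers. Unfold the network into the connected periodic graph of pairs (state, position). Let $\Lambda$ consist of the pairs with position between $-m$ and $n+m$. Let $p_m^\pm(n)$ be the probabilities of passing from $(o,0)$ to $(o,n)$, and from $(o,n)$ to $(o,0)$, without detaching or leaving $\Lambda$. They are positive for large $m$, and increase to $p^\pm(n)$ as $m\to\infty$.

By the strong Markov property, both $p_m^\pm$ and $p^\pm$ are supermultiplicative in $n$. Fekete's lemma shows that their exponential rates $\gamma_m^\pm$ and $\gamma^\pm$ exist and are suprema over $n$. Exchanging the suprema gives $\gamma_m^\pm\uparrow\gamma^\pm$. Changing $o$ changes $p^\pm(n)$ by at most a constant factor.

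Kill the process when it detaches or leaves $\Lambda$. Let $R(x,y)$ be the mean time it spends in $y$ when started from $x$. For $x=(o,0)$ and $y=(o,n)$,

$$R(x,y)=p_m^+(n)R(y,y),\qquad R(y,x)=p_m^-(n)R(x,x).$$

At fixed $m$, the diagonal terms are bounded above and away from zero, uniformly in $n$. Indeed, from either point a fixed path leads out of $\Lambda$ without returning.

The matrix-forest theorem [16] states that $R(x,y)=P_{xy}/P$, where $P$ does not depend on $x$ or $y$. Here $P_{xy}$ sums the products of rates over the spanning forests with two trees, directed to $y$ and to the cemetery, in which $x$ belongs to the first. A forest uses each edge at most once, and at most $n+c_m$ copies of any edge touch $\Lambda$, with $c_m$ independent of $n$.

Passing from $\phi$ to $\phi'$ therefore multiplies each of $P_{xy}$ and $P_{yx}$ by a factor between $e^{-(n+c_m)K_-}$ and $e^{(n+c_m)K_+}$. The logarithm of their ratio changes by at most $(n+c_m)K$. Dividing by $n$, and letting first $n$ and then $m$ tend to infinity, gives (18).

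For $\nu=0$, the positions at successive visits to $o$ form a random walk whose mean step has the sign of $v$. If $v\ge0$, this walk is unbounded above. Then $p^+(n)$ is not summable, so $\gamma^+=0$. Likewise $v\le0$ implies $\gamma^-=0$. Under (S) we thus have $\chi'(0)\le0$ and $-\gamma^-=\chi(0)\le K$, which is (4).

For mirror-symmetric $\phi'$ we have $\chi'(\nu)=0$. The probability of detaching from $(o,\pm n)$ is $p^\pm(n)$ times that of detaching from $(o,0)$, and (19) follows. ∎

For $v>0$, the exponent $\chi(0)$ is the effective affinity of Raghu and Neri [17]. By (4), it cannot exceed the barrier change needed to stop the motor, however large the chemical affinities are.

For Myosin V the bounds (1) and (4) read

$$\sigma\ge\frac{v^2}{D}\Big(\frac{ad+bc}{ad-bc}\Big)^2,\qquad \chi(0)\le\log\frac{ad}{bc}.$$

They remain true for a forward-moving motor when any number of states and mirror-symmetric transitions are added to the scheme. The second is already optimal for the six-state model. There $e^{\chi(0)}$ equals (7), which tends to $ad/bc$ when $\psi_1,\psi_2,s_2\to\infty$ and then $d/b\to0$ at fixed $a/b$ and $d/c$.

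For a strongly gated motor, the bound on $\chi(0)$ is the more informative one. For a weakly gated motor the gain in the first is large: at $ad/bc=2$, the dissipation must be at least nine times what the uncertainty relation requires.

## VI. Conclusions

Kinetic asymmetry selects the direction of a motor, and its total size $K$ also limits the quality of the motion. It raises the dissipation required for a given precision by the factor $\coth^2(K/2)$. It also keeps both the randomness and the probability of backward runs above bounds that no fuel can lower. Conversely, measured trajectories give lower bounds on the barrier change needed to reverse a motor, without knowledge of its network.

A load breaks the mirror symmetry. The bounds (1)–(4) still hold then, with $K$ measured under that load. What remains open is the best function in (3), which lies between $\sinh K$ and $4Ke^K$.
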